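# Hyper-Kähler hierarchies over arbitrary Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunajski and Mason showed that a symplectically fibred threefold over $\mathbb P^1$, with a section of normal bundle $\mathcal O(n)\oplus\mathcal O(n)$, is encoded by one function solving the second heavenly hierarchy. We remove the restrictions on the genus of the base, the dimension, the twist of the symplectic form and the normal bundle. For every compact Riemann surface we write down a finite system of quadratic equations in the Hessian of one function, and prove a bijective twistor correspondence for it. Every space of sections of a twisted symplectic fibration, even a singular one, is cut out by coordinates and first derivatives of such a function. The systems are formally integrable, and their characteristic varieties are scrolls over the given surface.

## 1. Introduction

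**Known results.** The main theorem of Dunajski and Mason [DM1, Proposition 4.3] concerns a threefold $Z\to\mathbb P^1$ with an $\mathcal O(2n)$-valued symplectic form on the fibres and a section with normal bundle $\mathcal O(n)^{\oplus2}$. It constructs, on the space of sections, coordinates, a Lax distribution and a solution $\Theta$ of the truncated second heavenly hierarchy. In [DM2] this is stated as a bijection. The closest related results that I know are the following.

- Higher-dimensional fibres over $\mathbb P^1$ appear in Takasaki's hierarchy [T] and in Bielawski's generalised hypercomplex manifolds [Bi1].
- Bogdanov [Bo] constructed the general heavenly hierarchy. Ferapontov and Kruglikov [FK] showed that heavenly hierarchies have rational normal scrolls as characteristic varieties. They proved that Bogdanov's system in $d$ variables is involutive, with $d-2$ free functions of three variables.
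- Sections with normal bundle $\mathcal O(k)\oplus\mathcal O(2-k)$ are described by a generalised Legendre transform when $Z$ is an affine bundle over $\mathcal O(k)$ [DM2, DGT]. This is a symmetry assumption.
- Curves of positive genus occur in gauge theories on branched covers of flat twistor space [J], and in dispersionless hierarchies of Pfaff type [SZ]. I know of no earlier heavenly hierarchy over such a curve.

**New results.** Theorem 1 gives a hierarchy and a bijective twistor correspondence in every genus and every even fibre dimension. Its case of genus zero, two-dimensional fibres and one marked point is the Dunajski–Mason correspondence. Theorem 2 removes all assumptions on the twist and the normal bundle, without assuming any symmetry. Theorem 3 proves formal integrability, counts the solutions and identifies the characteristic variety.

Positive genus creates two difficulties. First, the normal bundle has moduli and must be recovered from the finitely many entries of the Hessian. Second, the potential directly controls only the principal part of the twistor two-form, so holomorphic differentials could obstruct closedness. Lemmas 4 and 5 resolve these.

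The expansion that produces $\Theta$, and the use of Gindikin's two-form, follow [DM1]. See [AMS] for heavenly potentials as on-shell actions. Lemma 4 is a finite analogue of the Krichever correspondence, and borrows from the theory of Ulrich bundles and determinantal representations [BV, ES, SV]. The regluing in Section 6 generalises the inverse of the blow-ups in [DM2].

Everything is holomorphic, and local in the space of sections.

## 2. Statements

### 2.1 The hierarchy

Let $C$ be a compact connected Riemann surface of genus $g$, with canonical bundle $K$. Let $\Delta=\sum m_p\,p$ be an effective divisor of degree $m$ and support $|\Delta|$. Fix a local coordinate $z$ at each $p\in|\Delta|$, and put
$$U=H^0(C,\mathcal O(\Delta)).$$

Let $(W,\omega)$ be a symplectic vector space of dimension $2r$. Take a Darboux basis $e_A$, $0\le A<2r$, in which $e_A$ pairs only with $e_{\bar A}$. Define $e^A=\pm e_{\bar A}$ by $\omega(e_A,e^B)=\delta_A^B$. Put $\omega_{AB}=\omega(e_A,e_B)$ and $\omega^{AB}=\omega(e^A,e^B)$.

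For $k\in\mathbb Z$, let $\mathcal H_k$ be the space of germs along $|\Delta|$ of sections of $W\otimes\mathcal O(k\Delta)$. Write
$$\operatorname{Res}\phi=\sum_{p\in|\Delta|}\operatorname{res}_p\phi\,dz,\qquad \langle\phi,\chi\rangle=\operatorname{Res}\omega(\phi,\chi).$$
Then $\langle\mathcal H_k,\mathcal H_{-k}\rangle=0$.

The independent variables are the polar parts
$$x=\sum_{p,\,A}\ \sum_{0\le i<m_p}x^{pAi}e_Az^{-i-1}.$$
They form an isotropic space $V\cong\mathcal H_1/\mathcal H_0$ of dimension $2rm$, dual to $\mathcal H_0/\mathcal H_{-1}$. For a function $\Theta$ on an open subset of $V$, put
$$\nabla\Theta=\sum\frac{\partial\Theta}{\partial x^{pAi}}e^Az^i,\qquad\text{so that}\quad \langle u,\nabla\Theta\rangle=\partial_u\Theta .$$
Similarly, for $H\in\operatorname{Sym}^2V^*$ and $v\in V$, define $\hat Hv$, a polynomial of degree less than $m_p$ at each $p$, by $\langle u,\hat Hv\rangle=H(u,v)$.

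Call $H$ *admissible* if there is a linear map $u\mapsto\psi_u\in\mathcal H_1$, with $\psi_u\equiv u+\hat Hu\pmod{\mathcal H_{-1}}$, such that
$$\operatorname{Res}f\,\omega(\psi_u,\psi_v)=0\qquad(f\in U,\ u,v\in V).\tag{1}$$

The auxiliary map is eliminated by linear algebra. Write $\psi_u=u+\hat Hu+\eta_u$ with $\eta_u\in\mathcal H_{-1}$. Then (1) reads $Q(H)+\Lambda(\eta)=0$ in $U^*\otimes\bigwedge^2V^*$, where
$$Q(H)=\operatorname{Res}f\,\omega(u+\hat Hu,v+\hat Hv),\qquad \Lambda(\eta)=\operatorname{Res}f\,\big(\omega(u,\eta_v)+\omega(\eta_u,v)\big).$$
The linear map $\Lambda$ does not depend on $H$, and depends on $\eta$ only modulo $\mathcal H_{-2}$. Let $\mathcal E\subset\operatorname{Sym}^2V^*$ be the scheme defined by $Q(H)=0$ in $\operatorname{coker}\Lambda$. These are finitely many equations of degree at most two.

**Definition.** The *$(C,\Delta)$-hierarchy* is the system $\operatorname{Hess}\Theta\in\mathcal E$.

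For $\Delta=(n+1)p$ and $f=\sum f_kz^k\in U$, equation (1) becomes
$$f_{i+j+1}\omega_{AB}+\sum_{l\ge0}\big(f_{i-l}\Theta_{Al;Bj}-f_{j-l}\Theta_{Ai;Bl}\big)+\sum_{k,l\ge0}f_{-1-k-l}\,\omega^{A'B'}\Theta_{Ai;A'k}\Theta_{Bj;B'l}=0\tag{2}$$
for $0\le i,j\le n$. Subscripts on $\Theta$ denote derivatives. The hierarchy consists of those constant-coefficient combinations of (2) in which no derivative with index greater than $n$ appears.

**Genus zero.** Take $C=\mathbb P^1$, $z$ affine and $f=1/z$. Then (2) gives
$$\Theta_{A,i+1;Bj}-\Theta_{Ai;B,j+1}+\omega^{A'B'}\Theta_{Ai;A'0}\Theta_{Bj;B'0}=0\qquad(0\le i,j<n).\tag{3}$$
For $r=1$ this is the hierarchy of [DM1].

Conversely, a symmetric array satisfying (3) is admissible. Indeed, it extends from level $n$ to level $n+1$: the equations with $i=n>j$ define $\Theta_{A,n+1;Bj}$, and those with $i=j=n$ prescribe only the skew part of $\Theta_{A,n+1;Bn}$. Iteration gives formal series $\psi_u$ whose span satisfies $\mathcal W=\mathcal W^\perp$. Equation (3) says $z^{-1}\mathcal W\subset\mathcal W^\perp$. Hence $z^{-k}\mathcal W\subset\mathcal W$ for all $k\ge0$, and truncating the series gives (1).

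**Genus one.** Take $r=1$, $\omega_{01}=1$, $n\ge3$ and $f=-\wp'/2$. One of the equations is
$$\Theta_{03;10}-\Theta_{00;13}+\sum_{k+l=2}\big(\Theta_{00;0k}\Theta_{10;1l}-\Theta_{00;1k}\Theta_{10;0l}\big)=\frac{g_2}{20}.$$

### 2.2 Twistor spaces

Let $L$ be a line bundle on $C$. A *twistor space over $(C,L)$* consists of a holomorphic submersion $Z\to C$ with $2r$-dimensional fibres, an $L$-valued symplectic form $\Sigma$ on the fibres, and a section $s$. We regard it as a germ along $s$. Its normal bundle is $N=s^*T_{Z/C}$. Differentials on $Z$ are taken along the fibres.

Now let $L=K(2\Delta)$. Call $Z$ *regular* if $H^0(N(-\Delta))=0$. Since $\Sigma$ identifies $N(-\Delta)$ with its Serre dual, this bundle is then *acyclic*, meaning that $H^0=H^1=0$. For $C=\mathbb P^1$ and $m=n+1$, we have $L=\mathcal O(2n)$, and regularity means $N\cong\mathcal O(n)^{\oplus2r}$.

Regular twistor spaces always exist. Take the total space of $\big((\xi\oplus K\xi^{-1})(\Delta)\big)^{\oplus r}$, where $\xi$ is a line bundle of degree $g-1$ without sections.

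A *framing* assigns to each $p\in|\Delta|$ a germ $\psi=z^{-m_p}w$, with $w:(Z,s(p))\to W$ holomorphic, such that
$$\Sigma-\omega(d\psi\,\cdot\,,d\psi\,\cdot\,)\,dz\quad\text{has no pole.}\tag{4}$$
We identify two such germs if their difference is divisible by $z^{m_p}$.

Framings exist by Darboux's theorem with a parameter. Each framing has an *exact* representative, for which the difference in (4) is zero. To see this, note that $z^{2m_p}\Sigma/dz$ and $\omega(dw,dw)$ agree modulo $z^{2m_p}$. Moser's vector field can therefore be chosen divisible by $z^{2m_p}$, and its flow changes $w$ only by a multiple of $z^{2m_p}$.

### 2.3 Results

**Theorem 1.** *Let $m\ge2g+2$. There is a bijection between*

- *isomorphism classes of framed regular twistor spaces over $(C,K(2\Delta))$, and*
- *pairs $(x_0,\Theta)$, where $x_0\in V$ and $\Theta$ is a germ at $x_0$ of a solution of the $(C,\Delta)$-hierarchy, modulo constants.*

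*The sections $s_x$ near $s=s_{x_0}$ are parametrised by $x\in V$ near $x_0$, and*
$$\psi\circ s_x\equiv x+\nabla\Theta(x)\pmod{\mathcal H_{-1}}.\tag{5}$$
*The twistor space is the leaf space of the Lax distribution (8) below, whose spectral parameter lies on $C$.*

For $g=0$ the hypothesis is $n\ge1$. For $g=1$ it cannot be weakened (Section 8).

**Theorem 2.** *Let $(Z,\Sigma,s)$ be any twistor space over any $(C,L)$. There are a divisor $\Delta$ of degree at least $2g+2$, a solution $\Theta$ of the $(C,\Delta)$-hierarchy near $0\in V$, and sets $I,J$ of coordinate indices, with the following property. The germ at $s$ of the complex space of sections of $Z$, including any nilpotent structure, is isomorphic to*
$$\{\,x^\alpha=0\ \ (\alpha\in I),\qquad \partial\Theta/\partial x^\alpha=0\ \ (\alpha\in J)\,\}.\tag{6}$$
*The data $(\Delta,\Theta,I,J)$ determine $(Z,\Sigma,s)$. If $H^0(L\otimes K^{-1})\ne0$, one can take $I\cap J=\emptyset$. If $g=0$, one can take $\Delta=(n+1)p$, so that $\Theta$ solves (3).*

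We shall see that the normal bundle in Theorem 1 depends only on $H=\operatorname{Hess}\Theta(x_0)$. Denote it by $N_H$.

**Theorem 3.** *Let $m\ge2g+2$.*

*(a) The scheme $\mathcal E$ is smooth of dimension $r(2r+1)(2m+g-1)$.*

*(b) The characteristic variety at $H\in\mathcal E$ is the scroll $\mathbb P(N_H^*)\subset\mathbb P(V^*)$, a $\mathbb P^{2r-1}$-bundle over $C$.*

*(c) Let $k\ge2$. Every polynomial of degree at most $k$ that satisfies the equations with error $O(|x-x_0|^{k-1})$ is the $k$-jet at $x_0$ of a holomorphic solution. For $k\ge3$, the $k$-jets of solutions extending the $(k-1)$-jet of a given solution form an affine space of dimension*
$$\binom{2r+k-1}{k}\big(k(m+g-1)+1-g\big).$$

*(d) For every $\Delta'\ge\Delta$, each solution germ extends to a solution germ of the $(C,\Delta')$-hierarchy.*

In Cartan's terminology, (c) says that the general solution depends on $2r(m+g-1)$ functions of $2r+1$ variables. For $g=0$ and $r=1$ this matches the count in [FK].

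The characteristic variety is a contact invariant, and a projective bundle over $C$ determines $C$ through its Albanese map. So (b) shows that non-isomorphic curves give contact-inequivalent hierarchies.

### 2.4 Results used

Besides Riemann–Roch and duality on curves, we use the following.

- **(K)** [Ko] If $H^1(N)=0$, the complex space of sections is smooth at $s$, with tangent space $H^0(N)$. In a holomorphic family of fibrations, it is smooth over the parameter space.
- **(Q)** (Mumford, Fujita, Saint-Donat; see [Gre, Theorem 4.a.1].) If $m\ge2g+2$, then $\mathcal O(\Delta)$ is very ample, and $R=\bigoplus_{k\ge0}H^0(\mathcal O(k\Delta))$ is the quotient of $\operatorname{Sym}U$ by an ideal generated by quadrics.
- **(B)** [Bu, Theorem 1.2] If $N$ is semistable of slope at least $2g$, the kernel of $H^0(N)\otimes\mathcal O\to N$ is semistable. We also use that tensor products of semistable bundles are semistable.
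- **(G)** [Gro] A principal bundle on $\mathbb P^1$ with connected reductive structure group reduces to a maximal torus.

## 3. From the twistor space to the potential

Let $Z$ be framed and regular, with exact representative $\psi$. Since $N(-\Delta)$ is acyclic, $H^1(N)=0$ and the restriction $H^0(N)\to N|_\Delta$ is an isomorphism.

By (K), the nearby sections $s'$ form a manifold. The map sending $s'$ to the polar part of $\psi\circ s'$ has this restriction as its differential. It therefore identifies the manifold of sections, near $s$, with a ball $M\subset V$ about some $x_0$.

Write $\psi\circ s_x=x+y(x)$ with $y(x)\in\mathcal H_0$, and put $\psi_u=u+\partial_uy$. Then
$$\omega(\psi_u,\psi_v)\,dz=\Sigma(\partial_us_x,\partial_vs_x)\in H^0(K(2\Delta)).$$
The residue theorem gives (1). For $f=1$, equation (1) reads $\langle u,\partial_vy\rangle=\langle v,\partial_uy\rangle$. Hence $y\equiv\nabla\Theta\pmod{\mathcal H_{-1}}$ for a function $\Theta$, unique up to a constant. This proves (5), and (1) shows that $\Theta$ solves the hierarchy.

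## 4. Recovering the normal bundle from the Hessian

Assume $m\ge2g+2$. Fix $\lambda\in U$ with polar divisor exactly $\Delta$. Then $\lambda:C\to\mathbb P^1$ has degree $m$, and $\lambda\mathcal H_k=\mathcal H_{k+1}$. The skew form
$$\beta(u,v)=\operatorname{Res}\lambda^{-1}\omega(u,v)$$
is well defined and nondegenerate on $V=\mathcal H_1/\mathcal H_0$.

Let $B$ be either a germ of a complex manifold or $\operatorname{Spec}\mathbb C[\epsilon]/(\epsilon^2)$. In this section all coefficients lie in $\mathcal O_B$. Given $H:B\to\mathcal E$, a right inverse of $\Lambda$ on its image provides Laurent polynomials $\psi_u$ satisfying (1) over $B$.

**Lemma 4.** *There are a vector bundle $\mathcal N$ of rank $2r$ on $B\times C$, a surjection $\operatorname{ev}:V\otimes\mathcal O\to\mathcal N$, and a nondegenerate skew form $\sigma:\mathcal N\otimes\mathcal N\to K(2\Delta)$, with the following properties.*

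*(i) At each point of $B$, the bundle $\mathcal N(-\Delta)$ is acyclic and $\operatorname{ev}$ identifies $V$ with $H^0(\mathcal N)$.*

*(ii) There is an isomorphism of $\mathcal O_{B\times2\Delta}$-modules $\Psi:\mathcal N|_{B\times2\Delta}\to\mathcal H_1/\mathcal H_{-1}$ with $\Psi(\operatorname{ev}u)=u+\hat Hu$.*

*(iii) The form $\sigma-\omega(\Psi\cdot,\Psi\cdot)\,dz$ has no pole.*

*The construction depends only on $H$, and not on the choice of the $\psi_u$.*

**Proof.** *Step 1: multiplication operators.* We have
$$\mathcal H_2/\mathcal H_{-1}=\lambda\psi(V)\oplus\psi(V)\oplus\lambda^{-1}\psi(V).$$
So for $f\in U$ there are unique endomorphisms $a_f,b_f,c_f$ of $V$ with
$$f\psi_u\equiv\lambda\psi_{a_fu}+\psi_{b_fu}+\lambda^{-1}\psi_{c_fu}\pmod{\mathcal H_{-1}}.$$
Pair this with $\psi_v$, and apply (1) to the functions $f$, $\lambda$ and $1$. The result is $\beta(c_fu,v)=0$. Thus $c_f=0$, and
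$$f\psi_u\equiv\lambda\psi_{a_fu}+\psi_{b_fu}\pmod{\mathcal H_{-1}}.\tag{7}$$

The operators are already determined by (7) modulo $\mathcal H_0$. Explicitly, $a_f$ is multiplication by $f/\lambda$ on $\mathcal H_1/\mathcal H_0$, and $b_fu$ is the polar part of
$$f(u+\hat Hu)-\lambda(a_fu+\hat Ha_fu).$$
In particular they depend only on $H$.

*Step 2: relations.* Let $X_f=\lambda a_f+b_f$ act on the polynomial module $V[\lambda]$. Then $X_1=1$ and $X_\lambda=\lambda$.

Extend $u\mapsto\psi_u$ to a $\mathbb C[\lambda^{\pm1}]$-linear map $\Psi$. Comparing leading terms shows that $\Psi$ is injective on $V[\lambda]$, even modulo $\mathcal H_0$. By (7), we have $\Psi(X_f\xi)\equiv f\Psi(\xi)$ modulo $\mathcal H_{-1}$ for $\xi\in V$, and modulo $\mathcal H_0$ for $\xi\in V+\lambda V$. Hence
$$\Psi(X_fX_{f'}u)\equiv f\,\Psi(X_{f'}u)\equiv ff'\psi_u\pmod{\mathcal H_0}.$$
It follows that $\sum X_{f_i}X_{f_i'}=0$ whenever $\sum f_if_i'=0$. In particular, the $X_f$ commute.

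*Step 3: the bundle.* Let $t_0,t_1\in R_1=U$ be the elements $1,\lambda$. By Step 2 and (Q), the operators $t_1a_f+t_0b_f$ make $V[t_0,t_1]$ a graded $R$-module. Let $\mathcal N$ be the associated sheaf on $B\times C$. By construction,
$$\lambda_*\mathcal N=V\otimes\mathcal O_{B\times\mathbb P^1}.$$
Thus $\mathcal N$ is flat over $B$ and torsion-free on each fibre, so it is locally free. Its rank is $\dim V/m=2r$.

The natural map $\operatorname{ev}:\lambda^*\lambda_*\mathcal N\to\mathcal N$ is onto because $\lambda$ is finite. Since $\lambda_*(\mathcal N(-\Delta))=V\otimes\mathcal O(-1)$, property (i) holds.

Next, $\mathcal N|_{B\times2\Delta}=V\oplus\lambda^{-1}V$, and $\Psi$ maps this isomorphically onto $\mathcal H_1/\mathcal H_{-1}$. Dividing (7) by $\lambda$ shows that $\Psi$ commutes with each function $f/\lambda$. These functions generate $\mathcal O_{2\Delta}$, by (Q). This proves (ii).

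*Step 4: the form.* Equations (7) and (1) give
$$\operatorname{Res}f\lambda^{-2}\omega(\psi_u,\psi_v)=\beta(a_fu,v),\qquad \operatorname{Res}f\lambda^{-1}\omega(\psi_u,\psi_v)=\beta(b_fu,v).$$
The left sides are skew in $u,v$. Hence $a_f$ and $b_f$ are self-adjoint for $\beta$.

It follows that $-\beta\,d\lambda$ defines an isomorphism of $\lambda_*\mathcal O$-modules
$$\lambda_*\mathcal N\ \cong\ \mathcal Hom\big(\lambda_*\mathcal N,K_{\mathbb P^1}(2\infty)\big)\ \cong\ \lambda_*\mathcal Hom\big(\mathcal N,K(2\Delta)\big).$$
The second isomorphism is duality for the finite map $\lambda$, given by the trace of differentials. So there is a unique bilinear form $\sigma$ with $\operatorname{Tr}_\lambda\sigma=-\beta\,d\lambda$. It is nondegenerate, and it is skew by uniqueness.

For $u,v\in V$ and $k\ge0$, the sum over $|\Delta|$ of the residues of $\lambda^{-k}\sigma(u,v)$ is
$$\operatorname{res}_\infty\big(-\beta(u,v)\lambda^{-k}d\lambda\big)=\delta_{k1}\,\beta(u,v)=\operatorname{Res}\lambda^{-k}\omega(\psi_u,\psi_v).$$
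The difference in (iii) is an $\mathcal O_{2\Delta}$-bilinear form with values in $K(2\Delta)/K$. By the last identity, all its values have total residue zero. The residue pairing between $\mathcal O_{2\Delta}$ and $K(2\Delta)/K$ is perfect, so this form vanishes. ∎

## 5. Proof of Theorem 1

Let $\Theta$ be a solution on a small ball $M$ about $x_0$. Apply Lemma 4 to $H=\operatorname{Hess}\Theta$, identify $TM$ with $V\otimes\mathcal O$, and put
$$\Sigma_M=\sigma(\operatorname{ev}\cdot,\operatorname{ev}\cdot)\in\Omega^2(M)\otimes H^0(K(2\Delta)),\qquad \mathcal D=\ker\operatorname{ev}.$$
For each $q\in C$, the form $\Sigma_M(q)$ takes values in the line $K(2\Delta)_q$. It has constant rank $2r$ and kernel $\mathcal D_q$.

For $q\notin|\Delta|$, the functions $f-f(q)$ with $f\in U$ generate the ideal of $q$ on $C\setminus|\Delta|$. Computing the fibre of $V[\lambda]$ at $q$ therefore gives
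$$\mathcal D_q=\operatorname{span}\{\,f(q)\,u-\lambda(q)\,a_fu-b_fu\ :\ f\in U,\ u\in V\,\}.\tag{8}$$

**Lemma 5.** *The form $\Sigma_M$ is closed.*

**Proof.** By Lemma 4(ii) and (iii), the principal part of $\Sigma_M$ along $\Delta$ is that of
$$\omega\big(d(x+\nabla\Theta),d(x+\nabla\Theta)\big)\,dz,$$
which is closed. So the three-form $\kappa=d\Sigma_M$ takes values in $H^0(K)$. If $g=0$ we are done. Assume $g\ge1$, so that $m-3\ge g$.

If $u,v,w\in\mathcal D_q$, then $\kappa(u,v,w)$ vanishes at $q\notin|\Delta|$. Indeed, extend $u,v,w$ to vector fields in $\mathcal D_q$. Every term in Cartan's formula for $d\Sigma_M(q)$ then has an argument in the kernel of $\Sigma_M(q)$.

Fix $x\in M$, and let $N=\mathcal N|_{\{x\}\times C}$. Choose distinct points $q_1,\dots,q_m\notin|\Delta|$ such that

- $N(-q_1-\dots-q_m)$ is acyclic, and
- no nonzero holomorphic differential vanishes at $g$ of the points.

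Both conditions define nonempty Zariski-open subsets of $C^m$. The first is nonempty because it holds for $\Delta$. So such points exist.

Evaluation $V\to\bigoplus_iN_{q_i}$ is now an isomorphism. Thus $V=\bigoplus V_i$, where $V_i\subset\mathcal D_{q_l}$ for all $l\ne i$. For $u\in V_i$, $v\in V_j$ and $w\in V_k$, the holomorphic differential $\kappa(u,v,w)$ vanishes at every $q_l$ with $l\notin\{i,j,k\}$. There are at least $m-3\ge g$ such points, so it is zero. ∎

**Existence of the twistor space.** By Lemma 5, $\mathcal D$ is an integrable distribution on $M\times C$, tangent to the fibres over $C$.

Along $\{x_0\}\times C$, choose a $C^\infty$ complement to $\mathcal D$ in the trivial bundle $V$. A small disc bundle in this complement is a submanifold $Z\subset M\times C$, transverse to the leaves and of complementary dimension. Local first integrals of $\mathcal D$ give $Z$ a complex structure. After shrinking $M$, sliding along the leaves gives a holomorphic submersion $\rho:M\times C\to Z$ over $C$.

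The form $\Sigma_M$ is closed with kernel $\mathcal D$, so it descends to a fibrewise symplectic form $\Sigma$ on $Z$. Put $s_x=\rho(x,\cdot)$. Since $\rho^*T_{Z/C}=\mathcal N$, Lemma 4(i) shows that $(Z,\Sigma,s_{x_0})$ is regular. Together with (K), it also shows that the $s_x$ are all the nearby sections.

Near $p\in|\Delta|$, consider the holomorphic map $z^{m_p}(x+\nabla\Theta)$. By Lemma 4(ii), its derivatives along $\mathcal D$ are divisible by $z^{2m_p}$. Modulo $z^{2m_p}$ it is therefore the pullback of a map $w$ on $Z$. By Lemma 4(iii), $\psi=z^{-m_p}w$ is a framing. It satisfies (5), so Section 3 returns the given $\Theta$.

**Uniqueness.** Let $Z$ be any framed regular twistor space with potential $\Theta$, and let $N$ be the normal bundle of $s_x$. Since $N(-\Delta)$ is acyclic, $\lambda_*N$ is trivial. Thus $\lambda_*N=V\otimes\mathcal O$, where $u\in V$ corresponds to $\partial_us_x$. In particular $N$ is globally generated, and $\rho(x,q)=s_x(q)$ is a submersion.

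By (7) modulo $\mathcal H_0$, the section $fu-\lambda a_fu-b_fu$ lies in $H^0(N(-\Delta))=0$. So $f$ acts on $\lambda_*N$ by $X_f$. Hence $N$, with its evaluation map, is the bundle of Lemma 4.

The differential $\operatorname{Tr}_\lambda\Sigma(u,v)$ lies in $H^0(K_{\mathbb P^1}(2\infty))=\mathbb C\,d\lambda$. Multiplying by $\lambda^{-1}$ and taking the residue at infinity shows that it equals $-\beta(u,v)\,d\lambda$. Hence $\rho^*\Sigma=\Sigma_M$, which depends only on $\Theta$.

Two twistor spaces with the same potential are therefore images of submersions $\rho,\rho'$ with the same kernel. Near each point of $s$ there is a unique biholomorphism taking $\rho$ to $\rho'$. By uniqueness these glue along $s$. The resulting isomorphism preserves $\Sigma$, and it preserves the framing by (5). ∎

## 6. Proof of Theorem 2

We use the following *regluing* operation. Suppose $w'$ is a system of fibre coordinates near $s$ over a punctured disc about $p$, and that $w'\circ s$ extends holomorphically to $p$. Remove the part of $Z$ over a smaller closed disc. Then attach, by means of $w'$, a neighbourhood of the graph of $w'\circ s$ in $\text{disc}\times W$. The germ along $s$ is unchanged away from $p$.

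*Step 1: exponents.* Write $L=K(\sum d_p\,p)$, choosing the divisor effective if possible. Let $P$ be a nonempty finite set containing its support. At each $p\in P$, choose fibre coordinates $w^A$ vanishing on $s$, with
$$\Sigma=z^{-d_p}\omega(dw,dw)\,dz.$$
Choose integers $\nu_A=\nu_A(p)$ with $\nu_A+\nu_{\bar A}=d_p$, and put $\psi^A=z^{-\nu_A}w^A$. Then $\Sigma=\omega(d\psi,d\psi)\,dz$.

Let $E$ be the sheaf of meromorphic sections $\xi$ of $N$ that are holomorphic off $P$ and have $d\psi(\xi)$ holomorphic at $P$. It is a vector bundle, and $\Sigma$ is a nondegenerate $K$-valued form on it.

*Step 2: we can arrange $H^0(E)=0$.* Suppose $0\ne\xi\in H^0(E)$. Choose $q\notin P$ with $\xi(q)\ne0$, and Darboux coordinates at $q$ with $dw^0(\xi(q))\ne0$. Add $q$ to $P$, with $\nu_0=1$, $\nu_{\bar0}=-1$ and all other exponents zero. Call the new bundle $E'$.

Let $\eta\in H^0(E')$. At $q$, the component $dw^0(\eta)$ vanishes, $dw^{\bar0}(\eta)$ has at most a simple pole, and the other components are holomorphic. The differential $\Sigma(\xi,\eta)$ has no pole away from $q$, so its residue at $q$ is zero. Since $dw^0(\xi(q))\ne0$, the component $dw^{\bar0}(\eta)$ has no pole.

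Thus $H^0(E')\subset H^0(E)$, and $\xi\notin H^0(E')$. After finitely many such steps, $H^0(E)=0$.

If $g=0$, one point suffices. Apply (G) to the group of symplectic similitudes to get $N=\bigoplus\mathcal O(n_A)$, with $\Sigma$ pairing the summands $A$ and $\bar A$. Take $P=\{p\}$, $d_p=\deg L+2$, coordinates whose linear parts respect this splitting, and $\nu_A=n_A+1$. Then $E=\mathcal O(-1)^{\oplus2r}$.

*Step 3: the potential.* Choose $n\ge2g+1$ with $-n\le\nu_A\le n+1$ for all exponents. Put $\Delta=(n+1)\sum_{p\in P}p$. Reglue $Z$ at each $p\in P$ using
$$w'^A=z^{n+1}\psi^A=z^{n+1-\nu_A}w^A.$$
The result $Z'$ is a twistor space over $(C,K(2\Delta))$, with framing $\psi$ and normal bundle $E(\Delta)$. It is regular by Step 2. Let $\Theta$ be its potential. Since $\psi\circ s=0$, the base point is $x_0=0$.

Consider deformations of $s$ over an arbitrary germ of a complex space. A family of sections of $Z$ is the same thing as a family of sections of $Z'$ on which each $w'^A$ is divisible by $z^{n+1-\nu_A}$. This means that the Laurent coefficients of $\psi^A$ of degree less than $-\nu_A$ vanish.

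By (5), for $0\le i\le n$ the coefficient of $z^{-i-1}$ in $\psi^A$ is $x^{pAi}$, and the coefficient of $z^i$ is $\pm\partial\Theta/\partial x^{p\bar Ai}$. We obtain (6), with
$$I=\{(p,A,i):i\ge\nu_A(p)\},\qquad J=\{(p,A,i):i<\nu_A(p)-d_p\}.$$
These sets are disjoint when all $d_p\ge0$.

*Step 4: recovering $Z$.* The sets $I,J$ list the Laurent coefficients required to vanish, so they determine the exponents. By Theorem 1, $\Theta$ determines $Z'$, and it determines $w'$ modulo $z^{2n+2}$. We recover $Z$ by regluing with the coordinates $z^{\nu_A-n-1}w'^A$.

Another representative $w'$ vanishing on $s$ changes $w^A$ by $z^{n+1+\nu_A}$ times a holomorphic function of $(z,w)$. Since $n+1+\nu_A\ge1$, this is a change of coordinates on $Z$. So the result does not depend on the representative. ∎

**Example.** Take any Penrose twistor space, so $g=0$, $r=1$ and $L=\mathcal O(2)$. Let $s$ have normal bundle $\mathcal O(k)\oplus\mathcal O(2-k)$ with $k\ge3$. We may take $n=k$ and $(\nu_0,\nu_1)=(k+1,3-k)$. Let $F(x^{00},\dots,x^{0k})$ be the restriction of $\Theta$ to $x^{10}=\dots=x^{1k}=0$. The space of twistor lines near $s$ is then
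$$\{\partial F/\partial x^{0i}=0:\ 0\le i\le k-4\}\subset\mathbb C^{k+1}.$$
Thus the description by $k-3$ constraints in $\mathbb C^{k+1}$, found in [DM2, DGT] for affine bundles over $\mathcal O(k)$, holds locally without any symmetry.

## 7. Proof of Theorem 3

Fix $H\in\mathcal E$ and write $N=N_H$. The quadratic function $\frac12H(x,x)$ is a solution with this Hessian. Let $\mathfrak a_k$ be the kernel of $\operatorname{Sym}^kV\to H^0(\operatorname{Sym}^kN)$. We identify homogeneous polynomials of degree $k$ on $V$ with linear functionals on $\operatorname{Sym}^kV$.

The next lemma is a standard consequence of Butler's theorem. We include the argument.

**Lemma 6.** *For $k\ge2$, the map $\operatorname{Sym}^kV\to H^0(\operatorname{Sym}^kN)$ is onto, $\mathfrak a_k=\mathfrak a_2\cdot\operatorname{Sym}^{k-2}V$, and*
$$\dim\mathfrak a_k^\perp=\binom{2r+k-1}{k}\big(k(m+g-1)+1-g\big).$$

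**Proof.** The acyclic bundle $N(-\Delta)$ has slope $g-1$. A subbundle of larger slope would have sections, so $N$ is semistable of slope $m+g-1$. By (B), the kernel $F$ of $V\otimes\mathcal O\to N$ is semistable. Its slope is $-1-g/(m-1)>-3/2$.

For $j\in\{1,2\}$ and $k\ge1$, the semistable bundle $F^{\otimes j}\otimes N^{\otimes k}$ has slope greater than $m+g-4\ge2g-2$. Its $H^1$ therefore vanishes.

The case $j=1$ shows that $V\otimes H^0(N^{\otimes k})\to H^0(N^{\otimes(k+1)})$ is onto, with kernel $H^0(F\otimes N^{\otimes k})$. The case $j=2$ shows that
$$H^0(F\otimes N^{\otimes k})\otimes V\to H^0(F\otimes N^{\otimes(k+1)})$$
is onto. By induction, $V^{\otimes k}\to H^0(N^{\otimes k})$ is onto, with kernel
$$\sum_{a+b=k-2}V^{\otimes a}\otimes H^0(F\otimes N)\otimes V^{\otimes b}.$$
Symmetrising gives the first two assertions. The third is Riemann–Roch, since $H^1(\operatorname{Sym}^kN)=0$. ∎

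**Lemma 7.** *Let $\Theta$ be a solution with Hessian $H$ at $x_0$, and let $T\in\mathfrak a_k^\perp$ with $k\ge2$. There is a holomorphic family of solutions $\Theta_\tau$ with $\Theta_0=\Theta$ such that, at $\tau=0$,*
$$\partial_\tau\Theta_\tau(x_0+u)=T(u)+O(|u|^{k+1}).$$
*If $k\ge3$, the family exists and this formula holds for all $\tau\in[0,1]$.*

**Proof.** Let $Z$ be the twistor space of $\Theta$, with exact framing $\psi$. Fix $p\in|\Delta|$, and put $\phi=\psi-\psi\circ s$ there.

A global section of $\operatorname{Sym}^kN$ is determined by its Laurent expansion at $p$. So every functional on $H^0(\operatorname{Sym}^kN)$ is a finite combination of Laurent coefficients. Hence there is a function $h(z,\phi)$, a homogeneous polynomial of degree $k$ in $\phi$ and a Laurent polynomial in $z$, such that
$$T(u)=\operatorname{res}_ph(z,\psi_u)\,dz,\qquad \psi_u=\partial_u(\psi\circ s_x)\big|_{x=x_0}.$$

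Let $G_\tau$ be the flow of the fibrewise vector field $Y$ defined by $\omega(\cdot,Y)=dh$. It fixes $\phi=0$, so it is defined near $s$ over the punctured disc. Put $\phi'=G_\tau(\phi)$ and $\psi'=\phi'+\psi\circ s$, and reglue $Z$ at $p$ using $z^{m_p}\psi'$. At the other points of $\Delta$ put $\psi'=\psi$.

This gives a holomorphic family of framed twistor spaces $Z_\tau$, regular for small $\tau$. If $k\ge3$, then $G_\tau$ is tangent to the identity along $s$. In that case the framed normal bundle does not change, and every $Z_\tau$ is regular. By (K), the sections $s_{x,\tau}$ and the potentials $\Theta_\tau$ are holomorphic in $(x,\tau)$. Normalise $\Theta_\tau(x_0)=\Theta(x_0)$.

Outside the disc at $p$, the $s_{x,\tau}$ are sections of the fixed space $Z$. On the gluing annulus, since $G_\tau$ is symplectic,
$$\omega(\partial_u\psi',\partial_\tau\psi')\,dz=\Sigma(\partial_us_{x,\tau},\partial_\tau s_{x,\tau})+\partial_uh(z,\phi')\,dz .$$
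Here $\psi'$ and $\phi'$ are evaluated on $s_{x,\tau}$. Integrate around the annulus, and apply the residue theorem to the first term on the right, on the complement of the disc. This gives
$$\langle\partial_u\psi',\partial_\tau\psi'\rangle=\partial_u\operatorname{res}_ph(z,\phi')\,dz.$$
By (5), the left side is $\langle u,\partial_\tau\nabla\Theta_\tau\rangle=\partial_u\partial_\tau\Theta_\tau$. Since $\phi'=0$ at $x=x_0$, we conclude that
$$\partial_\tau\Theta_\tau=\operatorname{res}_ph(z,\phi')\,dz.$$
Finally, at $x=x_0+u$ we have $\phi'=\psi_u+O(|u|^2)$. This holds for $\tau=0$, and for all $\tau$ if $k\ge3$. ∎

**Proof of (a).** We first show that the Zariski tangent space $T_H\mathcal E$ lies in $\mathfrak a_2^\perp$. Let $\dot H\in T_H\mathcal E$, and apply Lemma 4 to $H+\epsilon\dot H$ over the dual numbers.

On the affine curve $C\setminus|\Delta|$, the first-order deformation $\mathcal N$ of $N$ is trivial. There we may write $\operatorname{ev}u=u+\epsilon\dot u$, where $\dot u$ is a meromorphic section of $N$ with poles only on $|\Delta|$.

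Extend $\Psi$ to a trivialisation near $|\Delta|$, chosen so that its reduction $\Psi_0$ satisfies $\sigma=\omega(\Psi_0\cdot,\Psi_0\cdot)\,dz$ exactly. The differential of an exact framing provides such a $\Psi_0$. On the punctured discs, $\Psi=(1+\epsilon\gamma)\Psi_0$ for a meromorphic matrix $\gamma$.

Take the coefficient of $\epsilon$ in Lemma 4(ii), and pair it with $\Psi_0u$. This gives
$$\dot H(u,u)=\langle\Psi_0u,\gamma\Psi_0u\rangle+\langle\Psi_0u,\Psi_0\dot u\rangle.$$
The last term is the sum of all the residues of $\sigma(u,\dot u)$, so it vanishes. The first term is a linear functional of $u^2\in H^0(\operatorname{Sym}^2N)$. Thus $\dot H\in\mathfrak a_2^\perp$.

Now take $k=2$ in the construction of Lemma 7, with $h$ depending linearly on $T$. Sending $T$ to $\operatorname{Hess}\Theta_1(x_0)$ defines a holomorphic map from a neighbourhood of $0$ in $\mathfrak a_2^\perp$ to $\mathcal E$. Its differential $T\mapsto\operatorname{Hess}T$ is injective. Therefore
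$$\dim_H\mathcal E\ \ge\ \dim\mathfrak a_2^\perp\ \ge\ \dim T_H\mathcal E .$$
So $\mathcal E$ is smooth at $H$, with $T_H\mathcal E=\mathfrak a_2^\perp$. Lemma 6 gives the dimension.

**Proof of (b).** A covector $\xi\in V^*$ is characteristic when $\xi^2\in T_H\mathcal E$, that is, when all the quadrics in $\mathfrak a_2$ vanish at $\xi$. By Lemma 6, these quadrics define $\operatorname{Proj}\bigoplus_kH^0(\operatorname{Sym}^kN)$. The bundle $N$ is ample, being semistable of positive slope. So this scheme is the bundle $\mathbb P(N^*)$ of lines in $N^*$.

**Proof of (c).** We use induction on $k$. For $k=2$ the polynomial is itself a solution.

Let $k\ge3$. By induction there is a solution $\Theta$ with the same $(k-1)$-jet as the given polynomial. The two $k$-jets differ by a homogeneous polynomial $T$ of degree $k$. The terms of degree $k-2$ in the equations say exactly that $\operatorname{Hess}T$ takes values in $T_H\mathcal E=\mathfrak a_2^\perp$. Equivalently, $T$ annihilates $\mathfrak a_2\cdot\operatorname{Sym}^{k-2}V=\mathfrak a_k$.

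For every $T\in\mathfrak a_k^\perp$, Lemma 7 gives a solution
$$\Theta_1(x_0+u)=\Theta(x_0+u)+T(u)+O(|u|^{k+1}).$$
This proves existence. It also shows that the possible $k$-jets form an affine space over $\mathfrak a_k^\perp$, whose dimension is given by Lemma 6.

**Proof of (d).** Write $\Delta'=\sum m_p'\,p$. Take an exact framing $\psi$ of $Z$, and Darboux coordinates $\psi$ at the new points of $\Delta'$. Reglue using $z^{m'_p}\psi$. The new normal bundle is $N(\Delta'-\Delta)$, so the new twistor space is regular. Let $\Theta'$ be its potential.

The sections of $Z$ are exactly the new sections whose polar part lies in $V$. For $x,u\in V$, equation (5) gives $\partial_u\Theta'=\langle u,\psi\circ s_x\rangle=\partial_u\Theta$. Hence $\Theta'|_V=\Theta$, after adjusting a constant. ∎

## 8. Two complements

**The bound $m\ge2g+2$ is sharp in genus one.** Let $C_b$ be the smooth cubic $\lambda^2=\xi^3+a\xi+b$. Take $\Delta=3\infty$ and $z=\xi/\lambda$. Then $t=1/\lambda$ satisfies $t=z^3+azt^2+bt^3$, and $U$ is spanned by $1$, $z/t$ and $1/t$.

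Changing $b$ to $b'$ replaces $t$ by $t/\gamma$, where $\gamma=1+O(z^6)$. So $U$ is replaced by $\gamma U$, modulo terms of order $z^6$, which do not affect (1). Replacing $\psi_u$ by $\gamma^{-1/2}\psi_u$ shows that $C_b$ and $C_{b'}$ have the same admissible Hessians. The operator $X_\xi$, determined by (7) modulo $\mathcal H_0$, is also the same for both curves.

If $H$ comes from a regular twistor space over $C_b$, the uniqueness argument of Section 5 gives $\lambda^2=X_\xi^3+aX_\xi+b$. For a given $H$ this can hold for only one value of $b$. So a Hessian coming from $C_{b'}$, with $b'\ne b$, gives a quadratic solution of the $(C_b,3\infty)$-hierarchy that has no twistor space over $C_b$.

I do not know whether the bound is optimal for $g\ge2$.

**Hyper-Kähler metrics.** Suppose that $\mathcal O(\Delta)\cong\pi^*\mathcal O(2)$ for a map $\pi:C\to\mathbb P^1$. Then every solution in Theorem 1 defines a complex hyper-Kähler metric on $M$, by a push-forward like that of [Bi2].

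Indeed, $(\pi_*N)(-2)$ is acyclic at every point of $M$. So $\pi_*\mathcal N=S\otimes\mathcal O(1)$ for a bundle $S$ on $M$, and $TM=S\otimes\mathbb C^2$. By duality, $\operatorname{Tr}_\pi\sigma$ is a symplectic form on $S$. Its tensor product with the area form on $\mathbb C^2$ is a metric whose three fundamental two-forms are the components of
$$\operatorname{Tr}_\pi\Sigma_M\in\Omega^2(M)\otimes H^0(\mathcal O(2)).$$
These forms are closed by Lemma 5, which is the hyper-Kähler condition.
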